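\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib,url}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remk}[thm]{Remark}

\newcommand{\IRT}{\textnormal{\textsf{IRT}}}
\newcommand{\UIR}{\textnormal{\textsf{UIR}}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\U}{\op{U}}
\newcommand{\Uh}{\widehat{\op{U}}}
\newcommand{\Uf}{\op{U}^{\mathrm{f}}}
\newcommand{\V}{\op{V}}
\newcommand{\Id}{\op{Id}}
\newcommand{\Sig}{\op{Sig}}
\newcommand{\Arg}{\op{Arg}}
\newcommand{\All}{\op{All}}
\newcommand{\val}{\op{val}}
\newcommand{\map}{\op{map}}
\newcommand{\intro}{\op{in}}
\newcommand{\elim}{\op{elim}}
\newcommand{\seg}{\op{seg}}
\newcommand{\coe}{\op{coe}}
\newcommand{\coh}{\op{coh}}
\newcommand{\tree}{\op{sup}}
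\newcommand{\gr}{\op{gr}}
\newcommand{\Raw}{\op{Raw}}
\newcommand{\start}{\op{start}}
\newcommand{\ext}{\op{ext}}
\newcommand{\node}{\op{node}}
\newcommand{\rec}{\op{rec}}
\newcommand{\run}{\op{run}}
\newcommand{\red}{\op{red}}
\newcommand{\enc}{\op{enc}}
\newcommand{\cell}{\op{cell}}
\newcommand{\hc}{\op{hc}}
\newcommand{\Cof}{\op{Cof}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\Sum}[1]{{\textstyle\sum}[#1]\,}

\title{Reducing Univalent Induction-Recursion\\ to Intensional Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that the univalence axiom adds no proof-theoretic strength
  to intensional type theory with induction-recursion (\IRT), even if
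  inductive-recursive types are also given a path constructor. The
  resulting theory (\UIR) has a hierarchy of univalent universes, each
  closed under such definitions with arbitrarily large decoding types.
  We interpret it in cubical objects over a model of displayed setoids
  built from the terms of \IRT, without appeal to extensionality,
  choice or large cardinals. The main difficulty is to keep each
  inductive-recursive type inside its universe. It follows that \UIR{}
  and \IRT{} are equiconsistent, have the same provably total recursive
  functions, and prove transfinite induction for the same primitive
  recursive relations.
\end{abstract}

\section{Introduction}

This paper gives a proof-theoretic reduction of one type theory to
another. The target, called \IRT, is intensional Martin-L\"of type
theory whose universes are closed under the inductive-recursive
definitions of \citet{Dybjer00}, as axiomatized by \citet{DS99}. The
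theory being reduced, called \UIR, adds the univalence axiom
\citep{HoTT} for every universe and lets inductive-recursive types have
a path constructor, of a kind sufficient to define univalent universes
of codes in the manner of \citet{Shulman14}. We show that if \IRT{} is
consistent then so is \UIR. More precisely, the two theories prove the
same formulas of analysis in which no hypothesis of an implication
contains $\exists$ or $\vee$ (Theorem~\ref{thm:main}).

Whether univalence and higher constructors make a type theory stronger
is a basic question about univalent foundations; see \citet{Buchholtz16}
for a survey. The closest earlier answer is that of \citet{Rathjen17},
who uses the constructivity of the cubical set model to show that
univalence does not increase the strength of type theory with W-types
and a sequence of universes. The constructions of \citet{CHM18} extend
the constructive semantics to a range of higher inductive types.
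Induction-recursion is outside the scope of these results. When the
decoding type is small it reduces to indexed induction \citep{Small13},
but in general it makes the surrounding universe behave like a Mahlo
cardinal \citep{DS03}. The model of \citet{DS99} uses such a cardinal in
classical set theory, and it refutes univalence. Although Agda offers
the two features together, we know of no published upper bound for the
strength of their combination. Even the existence of (higher)
inductive-recursive types in univalent models is on the list of open
problems kept by the \citet{nLab}. The bound obtained here is the best
possible, since \UIR{} contains \IRT.

The obstacle to a reduction is one of size. An inductive-recursive
definition produces a small type $X$ with a function $T:X\to D$ into a
large type. Its constructor may take an argument $g:A\to X$ followed by
arguments whose types depend on $T\circ g$. In a setoid or presheaf
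model those later types only make sense once $T\circ g$ is known to
respect equality, or to be natural. That is a statement about equality
in $D$, and it is too large to be an argument of a constructor of $X$.
Furthermore, the whole construction has to respect equality of its
parameters, which are themselves large.

We get past this using the displayed setoids of \citet{Pitts26}, who
traces the notion back to \citet{Hofmann95}. Their equality is
type-valued, and it compares elements of different fibres without
reference to a proof that the base points are equal. So the equality can
be defined first, and coercion between fibres can be supplied afterwards
by structural recursion, with no coherence laws to check. Adapting a
construction of \citet{Altenkirch99}, Pitts uses this to build
inductive-recursive universes whose constructors carry congruence
proofs, and so models extensional type theory. There,
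induction-recursion belongs only to the interpreting theory. We apply
the method to an arbitrary operation in place of a fixed list of type
formers. The result is a Mahlo property of the setoid model
(Theorem~\ref{thm:mahlo}), and this is the only place where we use
induction-recursion in \IRT.

The universes of our setoid model cannot be closed ones like those of
Pitts, because a code for an inductive-recursive type would have to
contain functions defined on the universe being constructed. So we use
the well-founded trees of \citet{Aczel78}, as does \citet{Palmgren22}.
Large set axioms have been interpreted in those trees by
\citet{Rathjen03} and \citet{Takahashi25}, starting from a Mahlo
universe. On the cubical side we take the model of univalence as given,
in the form stated by \citet{SU21}. We borrow constructors with
reductions from \citet{Swan18}, and the splitting of composition into
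transport and homogeneous composition from \citet{CHM18}. Unlike the
development of Pitts, ours has not been machine-checked.

\subsection*{Outline}

Section~\ref{sec:irt} describes \IRT. Section~\ref{sec:dis} recalls
displayed setoids and the trees that code them. Section~\ref{sec:uni}
organizes these into a model of extensional type theory and proves its
Mahlo property. Section~\ref{sec:uir} describes \UIR.
Section~\ref{sec:sem} gives its semantics (Theorem~\ref{thm:sound}) and
deduces the reduction (Theorem~\ref{thm:main}).

\section{Intensional Induction-Recursion (\IRT)}
\label{sec:irt}

\paragraph*{Basic types} There are dependent function types
$(x:A)\to B\,x$, dependent pair types $\Sum{x\in A}B\,x$ and a unit type
$1$ with element $\star$, all with $\eta$-conversion. There are also an
empty type $0$, sums, natural numbers $\N$, W-types with constructor
$\tree$, and intensional identity types $\Id$. No extensionality
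principle is assumed.

\paragraph*{Universes} There is a cumulative hierarchy
$\U_0:\U_1:\cdots$ of universes closed under these constructs, and every
type lies in one of them. As in \citet{Coquand19}, a model is a category
with families whose types are stratified by level, the terms of $\U_l$
corresponding to the types of level $l$. The syntax is the initial
model.

\paragraph*{Signatures} For $l<m$ and $D:\U_m$ there is an inductive
type $\Sig\,D:\U_m$ with constructors
\begin{align*}
  \iota &: D\to\Sig\,D\\
  \sigma &: (A:\U_l)\to(A\to\Sig\,D)\to\Sig\,D\\
  \delta &: (A:\U_l)\to((A\to D)\to\Sig\,D)\to\Sig\,D
\end{align*}
Fix $X:\U_l$ and $T:X\to D$. By recursion on $c:\Sig\,D$ one defines a
type $\Arg\,c:\U_l$ of constructor arguments and a function
$\val:\Arg\,c\to D$. Given $Q:X\to\U_n$ and $h:(u:X)\to Q\,u$, one also
defines a type $\All\,Q\,x$ of induction hypotheses for $x:\Arg\,c$, and
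an element $\map\,h\,x$ of it:
\[
  \begin{array}{l|l|l|l|l|l}
    c & \Arg\,c & x & \val\,x & \All\,Q\,x & \map\,h\,x\\ \hline
    \iota\,d & 1 & \star & d & 1 & \star\\
    \sigma A f & \Sum{a\in A}\Arg(f a) & (a,x') & \val\,x'
      & \All\,Q\,x' & \map\,h\,x'\\
    \delta A f & \Sum{g\in A\to X} & (g,x') & \val\,x'
      & ((a:A)\to Q(g\,a)) & (h\circ g,\\
    & \quad\Arg(f(T\circ g)) & & & \quad{}\times\All\,Q\,x'
      & \ \map\,h\,x')
  \end{array}
\]

\paragraph*{Inductive-recursive types} There are constants, indexed by
the levels involved, which give for each $D$ and $c:\Sig\,D$
\begin{gather}
  \mu:\U_l\qquad T:\mu\to D\qquad \intro:\Arg\,c\to\mu\qquad
  T(\intro\,x)=\val\,x \label{eq:ir1}
\end{gather}
where $\Arg$ and $\val$ are taken at $(\mu,T)$. For each $Q:\mu\to\U_n$
and $s:(x:\Arg\,c)\to\All\,Q\,x\to Q(\intro\,x)$ they also give
\begin{gather}
  \elim:(u:\mu)\to Q\,u\qquad
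  \elim(\intro\,x)=s\,x\,(\map\,\elim\,x) \label{eq:ir2}
\end{gather}
Both equations are definitional. We do not treat indexed
induction-recursion separately; see \citet{Kovacs26} for its
construction from the unindexed kind.

\begin{nota}
  We write $2$ for $1+1$ and $!$ for a function out of $0$. When a level
  $l$ is under discussion, \emph{small} means of level $l$. Arguments
  that can be inferred are omitted. In extensional type theory we also
  omit proofs of propositions, that is, of types with at most one
  element.
\end{nota}

\section{Displayed Setoids}
\label{sec:dis}

In this section we work in \IRT. A \emph{setoid} $\Gamma$ is a type
$|\Gamma|$ with a type-valued relation $\sim$ and proofs of its
reflexivity, symmetry and transitivity.

\begin{defn}[\citealp{Pitts26}]
  A \emph{setoid displayed over $\Gamma$} consists of types $X\,\gamma$
  for $\gamma:|\Gamma|$ and types $x\approx x'$ for $x:X\,\gamma$ and
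  $x':X\,\gamma'$. The relation $\approx$ is reflexive, and it is
  symmetric and transitive on elements that lie over related points.
  There are also functions
  \begin{gather*}
    \coe:\gamma\sim\gamma'\to X\,\gamma\to X\,\gamma'\qquad
    \coh:(p:\gamma\sim\gamma')(x:X\,\gamma)\to x\approx\coe\,p\,x
  \end{gather*}
\end{defn}

\begin{defn}[\textbf{Codes}]
  The type $\V_l:\U_{l+1}$ of \emph{codes} is the W-type whose elements
  are $\tree(X,\kappa)$ with $X:\U_l$ and $\kappa:X\to\V_l$. For
  $A=\tree(X,\kappa)$ we write $|A|$ for $X$ and $A[a]$ for $\kappa\,a$.
  Following \citet{Aczel78}, define by recursion
  \begin{align*}
    (A\sim A') ={}& \bigl((a:|A|)\to\Sum{a'\in|A'|}A[a]\sim A'[a']\bigr)\\
    &\times\bigl((a':|A'|)\to\Sum{a\in|A|}A[a]\sim A'[a']\bigr)
  \end{align*}
  For $a:|A|$ and $a':|A'|$, let $a\approx a'$ mean $A[a]\sim A'[a']$.
\end{defn}

The relation $\sim$ on $\V_l$ takes values in $\U_l$, and by induction it
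is an equivalence relation. The types $|A|$ form a setoid displayed over
$\V_l$, since the first component of a proof of $A\sim A'$ provides
$\coe$ and $\coh$. The map ${\uparrow}:\V_l\to\V_{l+1}$ given by
${\uparrow}\tree(X,\kappa)=\tree(X,{\uparrow}\circ\kappa)$ preserves and
reflects $\sim$, again by induction. We usually leave it implicit.

\begin{lem}\label{lem:code}
  Let $\Gamma$ be a setoid, $X:|\Gamma|\to\U_l$ and
  $\kappa_\gamma:X\,\gamma\to\V_l$. Define $x\approx x'$ to be
  $\kappa_\gamma\,x\sim\kappa_{\gamma'}\,x'$. If there are functions
  $\coe$ and $\coh$ for this relation, then $X$ is a displayed setoid
  and $\gamma\mapsto\tree(X\,\gamma,\kappa_\gamma)$ respects $\sim$.
\end{lem}
\begin{proof}
  Reflexivity, symmetry and transitivity are inherited from $\V_l$.
  Applying $\coe$ and $\coh$ to $\gamma\sim\gamma'$ and to
  $\gamma'\sim\gamma$ gives the two components of the required proof.
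\end{proof}

We need three encodings. The numerals $\bar 0=\tree(0,!)$ and
$\overline{n+1}=\tree(1,\lambda\_.\,\bar n)$ satisfy
$\bar n\sim\overline{n'}$ iff $\Id(n,n')$. Kuratowski pairs satisfy
$\langle v,w\rangle\sim\langle v',w'\rangle$ iff $v\sim v'$ and
$w\sim w'$. Finally, a function $h:|A|\to\V_l$ has a graph
$\gr_A\,h=\tree(|A|,\lambda a.\,\langle A[a],h\,a\rangle)$.

\begin{lem}\label{lem:graph}
  Suppose that $A\sim A'$ and that $h$ and $h'$ each take $\approx$ to
  $\sim$. Then $\gr_A\,h\sim\gr_{A'}\,h'$ iff $h\,a\sim h'a'$ for all
  $a\approx a'$.
\end{lem}
\begin{proof}
  From right to left use $\coe$ and $\coh$ in both directions.
  Conversely, let $a\approx a'$. The hypothesis gives $a''$ with
  $a\approx a''$ and $h\,a\sim h'a''$. Then $a''\approx a'$, so
  $h'a''\sim h'a'$.
\end{proof}

\section{Setoid Universes}
\label{sec:uni}

\subsection{A model of extensional type theory}

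A \emph{family} of level $l$ over a code $\Gamma$ is a function
$A:|\Gamma|\to\V_l$ with a proof that it takes $\approx$ to $\sim$. A
\emph{section} of $A$ is a function $a:(\gamma:|\Gamma|)\to|A\,\gamma|$
with a proof that it preserves $\approx$. Families $A$ and $A'$ over
$\Gamma\sim\Gamma'$ are \emph{related} if $A\,\gamma\sim A'\gamma'$ for
all $\gamma\approx\gamma'$. Sections of related families are related if
$a\,\gamma\approx a'\gamma'$ for all $\gamma\approx\gamma'$.

\begin{remk}\label{rem:prop}
  If any two elements of each $|A\,\gamma|$ are related, then every
  function $a:(\gamma:|\Gamma|)\to|A\,\gamma|$ is a section, because
  $a\,\gamma\approx\coe(a\,\gamma)\approx a\,\gamma'$ for
  $\gamma\approx\gamma'$.
\end{remk}

\begin{defn}[\textbf{The model $\Sm$}]
  The contexts, types and terms of $\Sm$ are the codes, families and
  sections given by closed terms of \IRT. Two of them are identified
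  when \IRT{} has a closed proof that they are related. Substitutions
  are sections of constant families, and they act by composition.
\end{defn}

Composing with $\coe$ moves a family or section to any other
representative of its context and type, and $\coh$ shows that its class
is unchanged. So the choice of representatives does not matter.

\begin{thm}\label{thm:ett}
  $\Sm$ is a model of type theory with extensional equality types, $\Pi$,
  $\Sigma$, $0$, $1$, $+$, $\N$, W-types, quotients, and a cumulative
  hierarchy of universes closed under them. Every context is isomorphic
  to one consisting of a single closed type.
\end{thm}
\begin{proof}
  This is the interpretation of types as sets
  \citep[cf.][]{Aczel86,Palmgren22}; we give the form of it needed
  below. Each operation is defined on single codes and applied
  pointwise in the context. It is enough to check that it takes related
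  arguments to related results. It then yields families or sections, is
  well defined on classes, and commutes with substitution.

  Let $B$ be a family over $A$, and let $R$ be a family over
  $A\times A$. Write $R^*$ for the equivalence relation on $|A|$
  generated by $\approx$ and $|R|$, whose proofs are finite zigzags. The
  type formers are:
  \[
    \begin{array}{l|l|l}
      C & |C| & C[-]\\ \hline
      0,\ 1,\ \N & 0,\ 1,\ \N & \text{numerals}\\
      A_0+A_1 & |A_0|+|A_1|
        & \op{inj}_i\,a\mapsto\langle\bar\imath,A_i[a]\rangle\\
      \Sigma\,A\,B & \Sum{a\in|A|}|B\,a|
        & (a,b)\mapsto\langle A[a],(B\,a)[b]\rangle\\
      \Pi\,A\,B & \text{sections of }B
        & f\mapsto\gr_A(\lambda a.\,(B\,a)[f\,a])\\
      \op{Eq}\,A\,a_0\,a_1 & a_0\approx a_1 & \_\mapsto\bar 0\\
      \op{W}A\,B & \text{congruent trees}
        & \tree(a,g)\mapsto
          \langle A[a],\gr_{B\,a}(\lambda b.\,C[g\,b])\rangle\\
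      A/R & |A|
        & a\mapsto\tree(\Sum{a_1\in|A|}R^*a\,a_1,\
          \lambda(a_1,\_).\,A[a_1])\\
      \U_l & \V_l & {\uparrow}
    \end{array}
  \]
  In the row for W-types, $C[-]$ is first defined by recursion on all
  trees with labels $a:|A|$ and branching $|B\,a|$. A congruent tree is
  such a tree with a proof that, at each of its nodes,
  $\lambda b.\,C[g\,b]$ takes $\approx$ to $\sim$.

  Suppose that $C$ and $C'$ are formed from related arguments. By the
  property of pairs and Lemma~\ref{lem:graph}, $\approx$ between their
  elements is componentwise for $+$ and $\Sigma$. For $\Pi$ it says that
  related arguments give related results. For W-types it says that
  $a\approx a'$ and that $g\,b\approx g'b'$ whenever $b\approx b'$. For
  quotients it says that $R'^*(\coe\,a)\,a'$, since a zigzag can be
  coerced step by step.

  By Lemma~\ref{lem:code} it remains to give $\coe$ and $\coh$. For $+$
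  and $\Sigma$ coerce the components. For $\Pi$ send $f$ to
  $\coe\circ f\circ\coe$, where the inner coercion goes from $A'$ to $A$.
  For W-types combine these two clauses recursively. For $\op{Eq}$ use
  symmetry and transitivity, and for $A/R$ use the coercion of $A$. In
  each case $\coh$, and the congruence proofs required for $\Pi$ and
  $\op{W}$, follow from $\coh$ for the components and the description of
  $\approx$ just given.

  Constructors and eliminators are those of the carriers, and the same
  description shows that they preserve relatedness and satisfy their
  equations up to $\approx$. For $\N$ this takes an induction on the
  number, and for quotients an induction on zigzags. Only the eliminator
  for W-types needs more, because its method $s$ expects the recursive
  results to form a section. Given a motive $Q$, define a relation
  $G(w,v)$ between congruent trees and codes by recursion on
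  $w=\tree(a,g)$. It holds when there is a section $h$ of $Q\circ g$ with
  \[
    G(g\,b,\,(Q(g\,b))[h\,b])\text{ for all }b,\qquad
    v\sim(Q\,w)[s\,a\,g\,h].
  \]
  If $G'$ is defined from related data, then induction on $w$ shows that
  $w\approx w'$, $G(w,v)$ and $G'(w',v')$ imply $v\sim v'$. A second
  recursion produces $y:|Q\,w|$ with $G(w,(Q\,w)[y])$, the recursive
  results forming a section by the first induction. That induction also
  gives preservation of relatedness and the computation rule.

  A section of an equality type is a proof that its two sides are
  pointwise related, so equality reflection holds. All such sections are
  related. Sections of $\U_l$ are exactly families of level $l$, and
  ${\uparrow}$ commutes with each row of the table up to $\sim$, which
  gives cumulativity. Finally, the empty context is $1$ and context
  extension is $\Sigma$. This proves the last assertion too.
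\end{proof}

Quotients provide coequalizers and propositional truncations. Note that
the truncation of $A$ has the same carrier as $A$.

\subsection{Small closed subtypes}

\begin{lem}\label{lem:inj}
  In $\Sm$, equality on $\U_l$ is equivalent to a family of small
  propositions. There are terms giving, for each $A:\U_l$, injections
  $A\to\U_l$ and $(A\to\U_l)\to\U_l$, both written $\code{-}$.
\end{lem}
\begin{proof}
  Use $\tree(v\sim w,\lambda\_.\,\bar 0)$ for equality, and the maps
  $a\mapsto A[a]$ and $h\mapsto\gr_A\,h$. Lemma~\ref{lem:graph} shows that
  the last preserves and reflects relatedness.
\end{proof}

\begin{defn}[\textbf{Systems}]\label{def:sys}
  In extensional type theory, a \emph{system} of level $l$ on a type $E$
  of any level consists of
  \begin{gather*}
    Z:\U_l\qquad z:Z\to E\qquad A:E\to\U_l\qquad
    B:(e:E)\to(A\,e\to E)\to\U_l\\
    F:(e:E)(t:A\,e\to E)\to B\,e\,t\to E
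  \end{gather*}
  A subtype of $E$ is \emph{closed} if it contains every $z\,j$, and
  contains $F\,e\,t\,b$ whenever it contains $e$ and every $t\,a$.
\end{defn}

\begin{thm}[\textbf{Mahlo property}]\label{thm:mahlo}
  For $l<m$ there is a term of $\Sm$ which takes a type $E:\U_m$, an
  injection $\kappa:E\to\U_l$ and a system of level $l$ on $E$, and
  returns a type $S:\U_l$ with an injection $S\to E$ whose image is
  closed.
\end{thm}
\begin{proof}
  Let $\Theta$ be the context of all these parameters. We work in \IRT{}
  with an element $\theta:|\Theta|$, and use the same letters for its
  components. For $e:|E|$ and an arbitrary function $t:|A\,e|\to|E|$ put
  \[
    \op{Cng}\,t=(a\,a':|A\,e|)\to a\approx a'\to
    \kappa(t\,a)\sim\kappa(t\,a').
  \]
  This type is small, although the relation on $|E|$ need not be. Since
  $\kappa$ is injective, each $q:\op{Cng}\,t$ yields a proof $\hat q$
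  that $t$ preserves $\approx$, so that $(t,\hat q)$ is a legitimate
  argument for $B\,e$ and $F\,e$. Define $\Raw:\U_l$ and
  $\tau:\Raw\to|E|$ by induction-recursion:
  \begin{align*}
    &\op{base}:|Z|\to\Raw\\
    &\op{step}:(r:\Raw)(g:|A(\tau\,r)|\to\Raw)(q:\op{Cng}(\tau\circ g))\\
    &\qquad\qquad\to|B\,(\tau\,r)\,(\tau\circ g,\hat q)|\to\Raw\\
    &\tau(\op{base}\,j)=z\,j\qquad
    \tau(\op{step}\,r\,g\,q\,b)=F\,(\tau\,r)\,(\tau\circ g,\hat q)\,b
  \end{align*}
  Its signature uses $\sigma\,2$ to choose between
  $\sigma\,|Z|\,(\iota\circ z)$ and
  \[
    \delta\,1\,\lambda e.\ \delta\,|A\,e|\,\lambda t.\
    \sigma\,(\op{Cng}\,t)\,\lambda q.\
    \sigma\,|B\,e\,(t,\hat q)|\,\lambda b.\ \iota(F\,e\,(t,\hat q)\,b),
  \]
  where we identify $1\to|E|$ with $|E|$.

  Now let $\theta\approx\theta'$, and use primes for everything over
  $\theta'$. For $e:|E|$ and $e':|E'|$ we have
  \begin{equation}\label{eq:kappa}
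    e\approx e'\quad\text{iff}\quad\kappa\,e\sim\kappa'e'.
  \end{equation}
  From left to right this is relatedness of $\kappa$ and $\kappa'$. For
  the converse, $\kappa'(\coe\,e)\sim\kappa\,e\sim\kappa'e'$, so
  $e\approx\coe\,e\approx e'$ by injectivity of $\kappa'$.

  Say that $e:|E|$ is \emph{represented} if we have $r':\Raw'$ and a
  proof of $e\approx\tau'r'$. We claim that the represented elements are
  closed under the system over $\theta$. Certainly $z\,j$ is represented
  by $\op{base}(\coe\,j)$. Suppose that $e$ is represented by $r'$, that
  $t$ is an element of the code $A\,e\to E$, that each $t\,a$ is
  represented by $r'_a$, and that $b:|B\,e\,t|$. Since
  $A'(\tau'r')\sim A\,e$ we can put $g\,a'=r'_{\coe\,a'}$. If
  $a\approx a'$ then
  \begin{equation}\label{eq:rel}
    t\,a\approx t(\coe\,a')\approx\tau'(g\,a').
  \end{equation}
  Any $a'_1\approx a'_2$ are both related to $\coe\,a'_1$, so
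  \eqref{eq:rel} gives a proof $q:\op{Cng}'(\tau'\circ g)$. It also says
  that $t\approx(\tau'\circ g,\hat q)$. Hence
  $B\,e\,t\sim B'(\tau'r')(\tau'\circ g,\hat q)$. Because $F$ and $F'$ are
  related, $\op{step}\,r'\,g\,q\,(\coe\,b)$ represents $F\,e\,t\,b$. This
  proves the claim.

  By induction on $r:\Raw$, the claim shows that every $\tau\,r$ is
  represented. In view of \eqref{eq:kappa}, this provides $\coe$ and
  $\coh$ for the relation $\kappa(\tau\,r)\sim\kappa'(\tau'r')$. So
  $\Raw$ is a setoid displayed over $\Theta$, and by
  Lemma~\ref{lem:code}
  \[
    S\,\theta=\tree(\Raw,\kappa\circ\tau)
  \]
  is a family of level $l$. By \eqref{eq:kappa} again, $r\approx r'$ iff
  $\tau\,r\approx\tau'r'$. Thus $\tau$ gives an injection $S\to E$ in
  $\Sm$. Membership in its image is a proposition of $\Sm$. So by
  Remark~\ref{rem:prop}, the claim with $\theta'=\theta$ shows that the
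  image is closed.
\end{proof}

Nothing in this proof compares coercions along different proofs of
$\theta\approx\theta'$, and the relation on $\Raw$ is available before any
coercion has been defined. Also, because the relations are type-valued,
the hypothesis that each $t\,a$ is represented already contains the
function $a\mapsto r'_a$. That is why no choice principle is needed.

\section{Univalent Induction-Recursion (\UIR)}
\label{sec:uir}

The theory \UIR{} has the basic types, universes and signatures of
\IRT, and the univalence axiom for each $\U_l$. Its inductive-recursive
types have parameters
\begin{equation}\label{eq:par}
  D:\U_m\qquad c:\Sig\,D\qquad R:D\to D\to\U_l\qquad
  \rho:(d\,d':D)\to R\,d\,d'\to\Id(d,d')
\end{equation}
Besides \eqref{eq:ir1} there is a path constructor, with an
identification that gives its decoding:
\begin{gather}
  \seg:(u\,v:\mu)\to R\,(T u)\,(T v)\to\Id(u,v)\qquad
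  \Id(\op{ap}\,T\,(\seg\,u\,v\,r),\ \rho\,r) \label{eq:h1}
\end{gather}
The eliminator \eqref{eq:ir2} takes a further method $s'$ and comes with
a further identification:
\begin{gather}
  s':(u\,v:\mu)(r:R\,(T u)\,(T v))(a:Q\,u)(b:Q\,v)\to
  \Id((\seg\,u\,v\,r)_*\,a,\ b)\notag\\
  \Id(\op{apd}\,\elim\,(\seg\,u\,v\,r),\
  s'\,u\,v\,r\,(\elim\,u)\,(\elim\,v)) \label{eq:h2}
\end{gather}
Here $(-)_*$, $\op{ap}$ and $\op{apd}$ are transport and the actions of
functions on identifications \citep[chapter~2]{HoTT}. The equations in
\eqref{eq:ir1} and \eqref{eq:ir2} remain definitional.

Taking $R$ to be constantly $0$ recovers the types of
Section~\ref{sec:irt}, so \IRT{} is contained in \UIR. Taking $D=1$,
$c=\sigma\,A\,(\lambda\_.\,\iota\,\star)$ and $R$ constantly $1$ gives the
propositional truncation of $A$.

\begin{remk}[\textbf{Univalent universes of codes}]
  Let $D=\U_l$, let $R$ be equivalence of types, and let $\rho$ be given
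  by univalence. Every identification of $T u$ with $T v$ is then, by
  \eqref{eq:h1}, the image under $\op{ap}\,T$ of an identification of $u$
  with $v$. So the fibres of $T$ are propositions, and $\Id(u,v)$ is
  equivalent to $T u\simeq T v$. Thus $(\mu,T)$ is a univalent universe
  which lies \emph{in} $\U_l$ and is closed under whatever operations
  $c$ describes \citep[cf.][]{Shulman14}.
\end{remk}

\section{Semantics of \UIR}
\label{sec:sem}

We now work in the internal language of $\Sm$ and call its types
\emph{sets}. After recalling the cubical model over $\Sm$, we construct
the types of Section~\ref{sec:uir} in three steps.
\begin{enumerate}
\item[(S1)] In presheaves, a system generates a free algebra. The
  Mahlo property makes this algebra small.
\item[(S2)] Every signature, together with constructors that reduce to
  one of their arguments, is simulated by a system.
\item[(S3)] For a suitable choice of such constructors, the resulting
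  type is a fibration over its parameters.
\end{enumerate}

\subsection{The cubical model}

Let $\Box$ be the category whose objects are natural numbers and whose
arrows $I\to J$ are the monotone functions $2^I\to 2^J$. We use the
following result of \citet[section~3]{SU21}, which builds on
\citet{CCHM18}, \citet{OP18}, \citet{LOPS18} and \citet{Uemura19}. The
description of the universes is as in \citet[section~2.5]{CHM18}.

\begin{thm}\label{thm:cub}
  Take a model of type theory with $\Pi$, $\Sigma$, extensional equality,
  a unit type, finite colimits, W-types and a cumulative sequence of
  universes, in which every context is isomorphic to a closed type.
  \begin{enumerate}
  \item Its internal presheaves on $\Box$ form a model $\Pm$ of
    extensional type theory with W-types, finite colimits and
    propositional truncation. It has universes $\Uh_l$ classifying the
    families whose values lie in $\U_l$.
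  \item $\Pm$ has a connected interval $\II$ with endpoints $0\neq 1$ and
    connections $\sqcap$ and $\sqcup$. The type $\Cof$ of decidable
    sieves is an extensional universe of propositions, closed under
    $\vee$ and containing $i=0$ and $i=1$. Both lie in $\Uh_0$.
  \item The fibrations, defined below, are the types of a model $\Cm$
    of intensional type theory. Its $\Pi$, $\Sigma$, $0$, $1$, $+$ and $\N$
    are those of $\Pm$. Types of paths in a fibration are fibrations. An
    element $q$ of an identity type is a path $\bar q$ with a
    $\varphi:\Cof$ on which the path is constant, and $q\mapsto\bar q$ is
    an equivalence.
  \item $\Cm$ has a cumulative sequence of univalent universes $\Uf_l$,
    classifying the fibrations whose values lie in $\U_l$.
  \end{enumerate}
\end{thm}

Here a \emph{fibration} is a family $A$ over $\Gamma$ with a global
\emph{composition} operation. This takes a line $p:\II\to\Gamma$, an
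endpoint $\eps$ with opposite $\bar\eps$, a $\varphi:\Cof$, and elements
$w\,i:A(p\,i)$ defined when $\varphi\vee i=\eps$. It returns an element
of $A(p\,\bar\eps)$ that equals $w\,\bar\eps$ if $\varphi$ holds. Using
connections one can also \emph{fill} $w$, that is, extend it to all $i$.

By Theorem~\ref{thm:ett} this applies to $\Sm$. From now on $\Pm$ and
$\Cm$ are the models so obtained.

\begin{lem}\label{lem:w}
  $\Cm$ has W-types and signature types.
\end{lem}
\begin{proof}
  The argument for W-types is standard. Let $A$ and $B$ be fibrations,
  fix $p$, $\eps$ and $\varphi$, and define the composite of
  $w\,i=\tree(a\,i,g\,i)$ by induction on $w\,\eps$. Fill $a$ to
  $\tilde a$. Extend each $y:B(\tilde a\,\bar\eps)$ to a section
  $\tilde y$ over $\tilde a$ by filling from $\bar\eps$. The value of
  $i\mapsto g\,i\,(\tilde y\,i)$ at $\eps$ is an immediate subtree of
  $w\,\eps$, so this partial section has a composite $g'y$. Return
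  $\tree(\tilde a\,\bar\eps,g')$, which equals $w\,\bar\eps$ if $\varphi$
  holds.

  Take $\Sig\,D$ to be the W-type with labels $D+\Uf_l+\Uf_l$ and
  respective arities $0$, $A$ and $A\to D$. Its computation rules hold
  strictly because $\Pm$ is extensional.
\end{proof}

Signatures also make sense in $\Pm$, with $\Uh_l$ in place of $\Uf_l$.
Forgetting composition operations maps a signature of $\Cm$ to one of
$\Pm$. By induction on the signature this preserves $\Arg$, $\val$,
$\All$ and $\map$, so we leave it implicit.

\subsection{Free algebras for systems}

In $\Pm$, a \emph{system with reductions} is a system
(Definition~\ref{def:sys}) together with $\varphi:E\to\Cof$ and elements
$k\,e:A\,e$ defined when $\varphi\,e$, such that $F\,e\,t\,b=t(k\,e)$
whenever $\varphi\,e$.

\begin{thm}\label{thm:free}
  There are closed terms of $\Pm$ that assign to each system with
  reductions of level $l$ on $E:\Uh_m$ a type $P:\Uh_l$ and functions
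  \begin{gather*}
    \tau:P\to E\qquad\start:Z\to P\\
    \ext:(u:P)(g:A(\tau\,u)\to P)\to B\,(\tau\,u)\,(\tau\circ g)\to P
  \end{gather*}
  such that $\tau(\start\,j)=z\,j$ and
  $\tau(\ext\,u\,g\,b)=F\,(\tau\,u)\,(\tau\circ g)\,b$, and
  $\ext\,u\,g\,b=g(k(\tau\,u))$ whenever $\varphi(\tau\,u)$.

  Suppose further given $Q:P\to\Uh_n$, elements $s_0\,j:Q(\start\,j)$, and
  elements $s_1\,u\,g\,b\,y\,h:Q(\ext\,u\,g\,b)$ for $y:Q\,u$ and
  $h:(a:A(\tau\,u))\to Q(g\,a)$, such that
  \begin{equation}\label{eq:resp}
    s_1\,u\,g\,b\,y\,h=h(k(\tau\,u))\quad\text{whenever }\varphi(\tau\,u).
  \end{equation}
  To these they assign $\rec:(u:P)\to Q\,u$ with
  $\rec(\start\,j)=s_0\,j$ and
  $\rec(\ext\,u\,g\,b)=s_1\,u\,g\,b\,(\rec\,u)\,(\rec\circ g)$.
\end{thm}
\begin{proof}
  Let $\Theta$ be the presheaf of all the parameters. It suffices to
  work over $\Theta$. A \emph{stage} is a pair $s=(I,\theta)$ with
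  $\theta\in\Theta(I)$. Restriction along an arrow $f$ into $I$ is written
  by juxtaposition, both for stages and for elements. The arrows into
  $I$ form a small set. So for $e\in E(s)$ the set
  \[
    \bar A(s,e)=\Sum{f}A(sf,ef)
  \]
  is small. An element of $(A\,e\to X)(s)$ is a function $g$ on
  $\bar A(s,e)$ with $g(f,a)\in X(sf)$ that is \emph{natural}, meaning
  $g(f,a)f'=g(ff',af')$. Its restrictions are given by
  $(gf)(f',a)=g(ff',a)$. Whether $\varphi\,e$ holds at $s$ is decidable,
  and if it holds then so does $\varphi(ef)$.

  \emph{A large algebra.} This step follows \citet{Swan18} and
  \citet{CHM18}. Define sets $W(s,e)$ of trees inductively:
  \begin{itemize}
  \item $\start\,j\in W(s,z\,j)$ for $j\in Z(s)$;
  \item $\node(u,g,b)\in W(s,F\,e\,t\,b)$ if $\varphi\,e$ does not hold at
    $s$, $t\in(A\,e\to E)(s)$, $b\in B(s,e,t)$, $u\in W(s,e)$, and
    $g(f,a)\in W(sf,t(f,a))$ for all $(f,a)\in\bar A(s,e)$.
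  \end{itemize}
  A node also records $e$ and $t$. This is an ordinary inductive family
  in a large universe, so it is obtainable from W-types \citep{GH04}.
  Define restriction $W(s,e')\to W(sf,e'f)$ recursively by
  $(\start\,j)f=\start(jf)$ and
  \begin{equation}\label{eq:res}
    \node(u,g,b)f=
    \begin{cases}
      g(f,k(ef)) & \text{if }\varphi(ef)\text{ holds}\\
      \node(uf,gf,bf) & \text{otherwise.}
    \end{cases}
  \end{equation}
  The first case has the right index because then
  $(F\,e\,t\,b)f=t(f,k(ef))$. Call a tree \emph{good} if $g$ is natural at
  each of its nodes. By induction, restriction preserves goodness and
  restriction along an identity does nothing.

  For a good node $w$ we have $(wf)f'=w(ff')$. If $\varphi(ef)$ holds,
  this is naturality of $g$. If only $\varphi(eff')$ holds, both sides are
  $g(ff',k(eff'))$. If neither holds, it follows from the induction
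  hypothesis for $u$. So the pairs $(e,w)$ with $w\in W(s,e)$ good form a
  presheaf $P$ over $\Theta$. Let $\tau$ be the first projection. Let
  $\ext\,u\,g\,b$ be $g(\mathrm{id},k(\tau\,u))$ if $\varphi(\tau\,u)$
  holds, and $\node(u,g,b)$ otherwise. This operation commutes with
  restriction, by naturality of $g$ in the first case and by
  \eqref{eq:res} in the second. It satisfies the stated equations.

  \emph{An injection into $\U_l$.} Lemma~\ref{lem:inj}, applied to the set
  $2$, gives two distinct tags and an injective pairing on $\U_l$. Define
  $\enc_s:P(s)\to\U_l$ recursively by
  \[
    \enc(\start\,j)=\langle 0,\code{j}\rangle\qquad
    \enc(\node(u,g,b))=
    \langle 1,\langle\enc\,u,\langle\code{\enc\circ g},\code{b}\rangle\rangle\rangle.
  \]
  The large data $e$ and $t$ have been left out. Nevertheless each
  $\enc_s$ is injective, by induction on trees. Indeed, let two nodes at
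  stage $s$ have the same encoding. The induction hypothesis gives
  $(e,u)=(e',u')$. So $g$ and $g'$ have the same domain, and therefore
  $\enc\circ g=\enc\circ g'$. The induction hypothesis now gives $t=t'$
  and $g=g'$. So $b$ and $b'$ lie in the same set, and therefore $b=b'$.

  \emph{Smallness.} Fix $s$ and put $E^*=\Sum{f}P(sf)$. The map
  $(f,w)\mapsto\langle\code{f},\enc\,w\rangle$ injects $E^*$ into $\U_l$.
  In particular, equality on $E^*$ is small. Define a system on $E^*$ by
  \[
    Z^*=\Sum{f}Z(sf)\qquad z^*(f,j)=(f,\start\,j)\qquad
    A^*(f,u)=\bar A(sf,\tau\,u)
  \]
  and the following $B^*$ and $F^*$. Call $t:A^*(f,u)\to E^*$
  \emph{suitable} if $t(f',a)=(ff',g(f',a))$ for a natural $g$, which is
  then determined by $t$. Suitability is a small proposition, since it
  consists of a small family of equations between arrows and between
  elements of $E^*$. Let $B^*\,(f,u)\,t$ be the set of pairs of a proof
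  that $t$ is suitable and an element $b\in B(sf,\tau\,u,\tau\circ g)$. Let
  $F^*$ send such a pair to $(f,\ext\,u\,g\,b)$.

  Theorem~\ref{thm:mahlo} gives a small closed subset of $E^*$. It
  contains every $(f,w)$, by induction on the good tree $w$: for a node,
  the induction hypotheses cover $(f,u)$ and each $(ff',g(f',a))$. Thus
  $E^*$ is in bijection with a small set, and so is its subset $P(s)$,
  which is defined by $f=\mathrm{id}$. The small set and the bijection
  are functions of $s$, because Theorem~\ref{thm:mahlo} provides a term.
  Transporting restriction along the bijections makes $P$ isomorphic to
  a family classified by $\Uh_l$. It is enough to construct $\rec$ for
  the version made of trees.

  \emph{Elimination.} Taking the product of the motives over all
  triples $(Q,s_0,s_1)$, with methods defined pointwise, we may assume
  that the motive and methods are given over $\Theta$. For a good tree
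  $w$ at stage $s$ and $x\in Q(s,w)$, define $G(w,x)$ by recursion on $w$.
  For $\start\,j$ it says that $x=s_0\,j$. For $\node(u,g,b)$ it says that
  $x=s_1\,u\,g\,b\,y\,h$ for some $y$ and natural $h$ such that $G(u,y)$
  and $G(g(f,a),h(f,a))$ for all $(f,a)$. We make three inductions on $w$.
  \begin{itemize}
  \item $G$ is single-valued, because $y$ and $h$ are unique.
  \item $G(w,x)$ implies $G(wf,xf)$. For a node such that $\varphi(ef)$
    holds, $wf=g(f,k(ef))$, and $xf=h(f,k(ef))$ by \eqref{eq:resp}. For
    any other node use the witnesses $yf$ and $hf$.
  \item $G$ is total. At a node the induction hypotheses give $y$ and
    $h$. The latter is natural, because $h(f,a)f'$ and $h(ff',af')$ are
    both $G$-related to $g(ff',af')$.
  \end{itemize}
  So $G$ is the graph of a section $\rec$. Its equation for $\ext$ holds
  by \eqref{eq:resp} if $\varphi(\tau\,u)$ holds, and by definition
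  otherwise.
\end{proof}

\subsection{From systems to signatures}

Until Section~\ref{sec:cons} we work in the internal language of $\Pm$.
A family of \emph{reducing constructors} over $D$ consists of
\begin{gather*}
  Y:\Uh_l\qquad X:Y\to\Uh_l\qquad\varphi':Y\to\Cof\qquad
  k'y:X\,y\ \text{ when }\varphi'y\\
  B':(y:Y)\to(X\,y\to D)\to\Uh_l\qquad
  F':(y:Y)(t:X\,y\to D)\to B'y\,t\to D
\end{gather*}
such that $F'y\,t\,b=t(k'y)$ whenever $\varphi'y$.

\begin{lem}\label{lem:sig}
  Given $c:\Sig\,D$ and such a family, there are $M:\Uh_l$, $T:M\to D$ and
  $\intro$ as in \eqref{eq:ir1}, and a constructor
  \[
    \red:(y:Y)(g:X\,y\to M)\to B'y\,(T\circ g)\to M
  \]
  such that $T(\red\,y\,g\,b)=F'y\,(T\circ g)\,b$, and
  $\red\,y\,g\,b=g(k'y)$ whenever $\varphi'y$.

  Let $Q$ and $s$ be as in \eqref{eq:ir2}. For
  $h:(a:X\,y)\to Q(g\,a)$ let $s_{\red}\,y\,g\,b\,h:Q(\red\,y\,g\,b)$ be
  given, equal to $h(k'y)$ whenever $\varphi'y$. Then there is $\elim$
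  satisfying \eqref{eq:ir2} and
  $\elim(\red\,y\,g\,b)=s_{\red}\,y\,g\,b\,(\elim\circ g)$.
\end{lem}
\begin{proof}
  We use a system whose algebra consists of partly applied
  constructors. Let $E=\Sig\,D+Y$. Call $e:E$ \emph{finished} if it has
  the form $\iota\,d$. This is decidable, and hence small. For a function
  $t$ from a small type to $E$, let $\op{fin}\,t$ say that all its values
  are finished. In that case write $t=\iota\circ\hat t$. Put $Z=1+Y$,
  $z\,\star=c$ and $z\,y=y$, and define the rest by cases:
  \[
    \begin{array}{l|l|l|l|l}
      e & A\,e & B\,e\,t & F\,e\,t\,b & \varphi\,e\\ \hline
      \iota\,d & 0 & 0 & & \bot\\
      \sigma\,A_0\,f & 0 & A_0 & f\,b & \bot\\
      \delta\,A_0\,f & A_0 & \op{fin}\,t & f\,\hat t & \bot\\
      y & X\,y & \Sum{\_\in\op{fin}\,t}B'y\,\hat t
        & \iota(F'y\,\hat t\,b) & \varphi'y
    \end{array}
  \]
  With $k=k'$ this is a system with reductions. Take its algebra $P$ from
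  Theorem~\ref{thm:free}. Let $M$ consist of the $u:P$ for which $\tau\,u$
  is finished, and define $T$ by $\tau\,u=\iota(T u)$. When $\tau\,p$ is a
  signature $c'$, define $\run\,p:\Arg\,c'\to M$ by recursion on $c'$:
  \begin{align*}
    \run\,p\,\star&=p && (c'=\iota\,d)\\
    \run\,p\,(a,x)&=\run\,(\ext\,p\,!\,a)\,x && (c'=\sigma\,A_0\,f)\\
    \run\,p\,(g,x)&=\run\,(\ext\,p\,g\,\star)\,x && (c'=\delta\,A_0\,f)
  \end{align*}
  By induction $T(\run\,p\,x)=\val\,x$. So $\intro=\run(\start\,\star)$ and
  $\red\,y=\ext(\start\,y)$ have the required properties.

  For elimination we use the following motive on $P$:
  \[
    K\,p=
    \begin{cases}
      (x:\Arg\,c')\to\All\,Q\,x\to Q(\run\,p\,x) & \text{if }\tau\,p=c'\\
      p=\start\,y & \text{if }\tau\,p=y.
    \end{cases}
  \]
  For $u:M$ we identify $K\,u$ with $Q\,u$, by applying to $\star$ twice.
  The method for $\start\,\star$ is $s$, and that for $\start\,y$ is
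  reflexivity. For $\ext\,p\,g\,b$, given $\xi:K\,p$ and
  $h:(a:A(\tau\,p))\to K(g\,a)$, return
  \begin{align*}
    &\lambda x\,H.\ \xi\,(b,x)\,H && \text{if }\tau\,p=\sigma\,A_0\,f\\
    &\lambda x\,H.\ \xi\,(g,x)\,(h,H) && \text{if }\tau\,p=\delta\,A_0\,f\\
    &s_{\red}\,y\,g\,b\,h && \text{if }\tau\,p=y.
  \end{align*}
  The last case is well typed because $\xi$ proves $p=\start\,y$. It is the
  only case in which \eqref{eq:resp} says anything, and there it holds by
  assumption. Let $\elim$ be the restriction of $\rec$ to $M$. Its
  equation for $\red$ is immediate. Induction on $c'$ gives
  $\elim(\run\,p\,x)=\rec\,p\,x\,(\map\,\elim\,x)$, and at
  $p=\start\,\star$ this is \eqref{eq:ir2}.
\end{proof}

\subsection{Composition}

Now let $\Theta$ be the interpretation in $\Cm$ of the parameters
\eqref{eq:par}. For $\theta=(D,c,R,\rho)$, let $M\,\theta$ be the type
given by Lemma~\ref{lem:sig} for $c$ and the following reducing
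constructors, indexed by $Y=\II+(2\times\Cof)$.
\begin{itemize}
\item For $i:\II$ there is $\cell\,i\,u\,v\,r$, with recursive arguments
  $u$ and $v$ and with $r:R\,(T u)\,(T v)$. It decodes to
  $\overline{\rho\,r}\,i$. It reduces to $u$ if $i=0$ and to $v$ if $i=1$.
\item For an endpoint $\eps$ and $\varphi:\Cof$ there is
  $\hc\,\eps\,\varphi\,w$, with a recursive argument $w\,i$ for each $i$
  such that $\varphi\vee i=\eps$. It decodes to the composite of
  $T\circ w$ along the constant line at $D$. It reduces to $w\,\bar\eps$
  if $\varphi$ holds.
\end{itemize}
In both cases the decoding respects the reduction, as required.

To move between fibres, fix an endpoint $\eps$ and $\psi:\Cof$, and put
$\chi\,i=(\psi\vee i=\eps)$. A \emph{$\chi$-path from $x$} is a dependent
function $\tilde x$ on $\II$ such that $\tilde x\,i=x$ whenever
$\chi\,i$. Where a formula depends on $\eps$ we give it for $\eps=0$. For
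$\eps=1$, exchange $0$ with $1$ and $\sqcap$ with $\sqcup$.

\begin{lem}\label{lem:tr}
  Let $\tilde A$ be a $\chi$-path from $A$ in $\Uf_l$. Then each $a:A$ has
  a $\chi$-path $\tilde a$ over $\tilde A$. There are also functions
  $\beta_i:\tilde A\,i\to A$ that are the identity whenever $\chi\,i$.
\end{lem}
\begin{proof}
  The line $j\mapsto\tilde A(i\sqcap j)$ goes from $A$ to $\tilde A\,i$,
  and it is constant if $\chi\,i$ holds. Compose along it, with the
  proposition $\chi\,i$ and a constant partial section. Composing forwards
  gives $\tilde a\,i$, and composing backwards gives $\beta_i$.
\end{proof}

\begin{lem}\label{lem:lift}
  Let $p$ be a $\chi$-path from $\theta$ in $\Theta$. Then each
  $u:M\,\theta$ has a $\chi$-path $\tilde u$ with
  $\tilde u\,i:M(p\,i)$.
\end{lem}
\begin{proof}
  We eliminate into the family $Q\,u$ of such $\chi$-paths.

  For $\intro$ we first prove the following by induction on
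  $c':\Sig\,D$. Let $\tilde c$ be a $\chi$-path from $c'$ over $p$, let
  $x:\Arg\,c'$, and let an element of $\All\,Q\,x$ be given. Then there is
  a $\chi$-path $\tilde x$ from $x$ with $\tilde x\,i:\Arg(\tilde c\,i)$,
  where $\Arg$ is taken at $M(p\,i)$. Since $\II$ is connected, every
  $\tilde c\,i$ has the same outermost constructor as $c'$.
  \begin{itemize}
  \item For $\iota$ take $\tilde x\,i=\star$.
  \item Let $\tilde c\,i=\sigma\,(\tilde A\,i)\,(\tilde f\,i)$ and
    $x=(a,x')$. Take $\tilde a$ from Lemma~\ref{lem:tr}. Then
    $i\mapsto\tilde f\,i\,(\tilde a\,i)$ is a $\chi$-path from $f\,a$, and
    the induction hypothesis gives the second component of $\tilde x$.
  \item Let $\tilde c\,i=\delta\,(\tilde A\,i)\,(\tilde f\,i)$ and
    $x=(g,x')$. We are given a $\chi$-path $h\,a$ from each $g\,a$. Put
    $\tilde g\,i\,a=h\,(\beta_i\,a)\,i$. This is a $\chi$-path from $g$.
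    Hence $i\mapsto\tilde f\,i\,(T\circ\tilde g\,i)$ is a $\chi$-path from
    $f(T\circ g)$, and the induction hypothesis again gives the second
    component.
  \end{itemize}
  Apply this with $\tilde c$ the signature component of $p$, and return
  $i\mapsto\intro(\tilde x\,i)$.

  For $\cell\,j\,u\,v\,r$ we are given $\tilde u$ and $\tilde v$. Write
  $R_i$ for the third component of $p\,i$. Lemma~\ref{lem:tr}, applied to
  $i\mapsto R_i\,(T(\tilde u\,i))\,(T(\tilde v\,i))$, gives a $\chi$-path
  $\tilde r$ from $r$. Return
  $i\mapsto\cell\,j\,(\tilde u\,i)\,(\tilde v\,i)\,(\tilde r\,i)$. This
  equals $\tilde u$ if $j=0$ and $\tilde v$ if $j=1$.

  For $\hc\,\eps'\,\varphi\,w$ we are given a $\chi$-path $h\,j$ from each
  $w\,j$. Return $i\mapsto\hc\,\eps'\,\varphi\,(\lambda j.\,h\,j\,i)$. This
  equals $h\,\overline{\eps'}$ if $\varphi$ holds. So both methods respect
  the reductions.
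\end{proof}

In the case of $\delta$, the later arguments are transported over the
path $T\circ\tilde g$, whatever that turns out to be. So we never need
$T$ to commute strictly with transport.

\begin{lem}\label{lem:fib}
  $M$ is a fibration over $\Theta$.
\end{lem}
\begin{proof}
  We combine transport and $\hc$ as in \citet{CHM18}. Let a line $p$ be
  given, with $w\,i:M(p\,i)$ defined when $\varphi\vee i=0$. For such an
  $i$ put $\chi\,j=(i=1\vee j=0)$. Then $j\mapsto p(i\sqcup j)$ is a
  $\chi$-path from $p\,i$. Apply Lemma~\ref{lem:lift} to $w\,i$ and
  evaluate at $j=1$, to get $w'i:M(p\,1)$. If $i=1$ then $w'i=w\,i$. So
  $\hc\,0\,\varphi\,w'$ equals $w\,1$ if $\varphi$ holds, and we take it as
  the composite. The construction is a closed term of $\Pm$, so it is a
  global composition operation.
\end{proof}

\subsection{Soundness}

\begin{thm}\label{thm:sound}
  $\Cm$ is a model of \UIR.
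\end{thm}
\begin{proof}
  By Theorem~\ref{thm:cub} and Lemma~\ref{lem:w}, only the constants of
  Section~\ref{sec:uir} remain. We interpret them by closed terms, so no
  question of stability under substitution arises. By
  Lemma~\ref{lem:fib}, $M$ is classified by a map $\mu:\Theta\to\Uf_l$.
  Lemma~\ref{lem:sig} gives \eqref{eq:ir1}. Let $\seg\,u\,v\,r$ be the path
  $i\mapsto\cell\,i\,u\,v\,r$ paired with $\bot$.

  We need two facts about identifications $q:\Id(u,v)$. First,
  $\overline{\op{ap}\,T\,q}$ can be identified with $T\circ\bar q$.
  Secondly, let $Q$ be a fibration, $a:Q\,u$ and $b:Q\,v$. Then there is an
  equivalence $\op{cv}_q$ from the paths between $a$ and $b$ over $\bar q$
  to $\Id(q_*a,b)$, such that $\op{cv}_q(f\circ\bar q)$ can be identified
  with $\op{apd}\,f\,q$ for every section $f$. Both statements are types
  of $\Cm$, so it suffices to prove them when $q$ is reflexivity. The first
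  is then trivial. The second holds with $\op{cv}_q$ inverse to the
  equivalence of Theorem~\ref{thm:cub}(3).

  By construction $T\circ\overline{\seg\,u\,v\,r}=\overline{\rho\,r}$. So the
  first fact and Theorem~\ref{thm:cub}(3) give the identification in
  \eqref{eq:h1}.

  Given $Q:M\,\theta\to\Uf_n$, $s$ and $s'$, define $\elim$ by
  Lemma~\ref{lem:sig}, using $s$ for $\intro$. For $\cell\,i\,u\,v\,r$, with
  recursive results $a$ and $b$, use
  $\op{cv}_{\seg\,u\,v\,r}^{-1}(s'\,u\,v\,r\,a\,b)\,i$. This is $a$ if $i=0$
  and $b$ if $i=1$. For $\hc\,0\,\varphi\,w$, with recursive results
  $h\,j:Q(w\,j)$, consider the line
  \[
    j\mapsto\hc\,0\,(\varphi\vee j=0)\,(\lambda i.\,w(i\sqcap j)).
  \]
  It equals $w\,j$ when $\varphi\vee j=0$, and it ends at
  $\hc\,0\,\varphi\,w$. Use the composite of $h$ in $Q$ along this line,
  which is $h\,1$ if $\varphi$ holds. The case of $\hc\,1$ is dual.

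  These methods respect the reductions, so \eqref{eq:ir2} holds
  strictly. Also $\elim\circ\overline{\seg\,u\,v\,r}$ is
  $\op{cv}^{-1}(s'\,u\,v\,r\,(\elim\,u)\,(\elim\,v))$. Applying $\op{cv}$ and
  the second fact gives \eqref{eq:h2}.
\end{proof}

\subsection{Consistency and conservativity}
\label{sec:cons}

By a \emph{formula of analysis} we mean one in the following language.
Terms are built from number variables, symbols for primitive recursive
functions, and applications of function variables. The atomic formulas
are $\bot$, equations between terms, and $P(t)$ for predicate variables
$P$. There are connectives $\wedge$, $\vee$ and $\to$, and quantifiers
over numbers and functions.

A formula is read as a type by letting the three kinds of variable range
over $\N$, $\N\to\N$ and $\N\to\U_0$. In \IRT{} we read $\exists$ and $\vee$
as $\Sigma$ and $+$. In \UIR{} they may be read either in that way or with
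propositional truncation. Call a formula \emph{simple} if no hypothesis
of an implication in it contains $\exists$ or $\vee$.

\begin{thm}\label{thm:main}
  A simple formula of analysis is provable in \UIR, under either
  reading, if and only if it is provable in \IRT. In particular:
  \begin{enumerate}
  \item \UIR{} is consistent if and only if \IRT{} is.
  \item They prove the same $\Pi^0_2$ sentences, so they have the same
    provably total recursive functions.
  \item They prove the same sentences
    $\forall\alpha\,\exists n\;t(\alpha,n)=0$.
  \item They prove transfinite induction,
    $\forall n\,(\forall m\,(m\prec n\to P(m))\to P(n))\to\forall n\,P(n)$,
    for the same primitive recursive relations $\prec$.
  \end{enumerate}
\end{thm}
\begin{proof}
  \IRT{} is contained in \UIR, and the untruncated reading of a simple
  formula implies the truncated one. So it is enough to start from a
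  proof in \UIR{} of the truncated reading of a simple formula $\Phi$.
  For any formula $\Psi$, write $\den{\Psi}$ for that reading in $\Cm$. Let
  $\Gamma$ be the set of assignments to its free variables in $\Sm$, with
  predicate variables ranging over families of propositions of level
  $0$. Write $\Psi^{\Sm}$ for the proposition of $\Sm$ over $\Gamma$ obtained
  by truncating $\exists$ and $\vee$.

  Let $\Delta$ send a set to the constant presheaf. It preserves $0$,
  $\N$, $\Sigma$ and equality. It also preserves $\Pi$, since every slice of
  $\Box$ has a terminal object. Every line in a constant presheaf is
  constant, because the product of $\II$ with a representable is
  representable. So any family $\Delta A$ over $\Delta\Gamma$ is a
  fibration, with the composite of $w$ being $w\,\eps$. In particular the
  predicates of an assignment are classified by $\Uf_0$, and we may
  regard $\den{\Psi}$ as a family over $\Delta\Gamma$.

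  Terms have the same values in both models, since primitive recursive
  functions are determined by their recursion equations. As paths in $\N$
  are constant, its identity type is logically equivalent to equality.
  Hence if $\Psi$ contains no $\exists$ or $\vee$, induction on $\Psi$ gives
  maps in both directions between $\den{\Psi}$ and $\Delta\Psi^{\Sm}$. If
  $\Psi$ is simple, a second induction gives a map
  $\den{\Psi}\to\Delta\Psi^{\Sm}$. For an implication, apply the first
  induction to its hypothesis. For $\exists$ and $\vee$, eliminate the
  truncation into $\Delta\Psi^{\Sm}$, which is a fibration and a
  proposition. So Theorem~\ref{thm:sound} gives a section of
  $\Delta\Phi^{\Sm}$. Evaluating it at any object of $\Box$ gives a term of
  $\Phi^{\Sm}$ in $\Sm$.

  That term is represented by a closed term of \IRT{} of type
  $(\gamma:|\Gamma|)\to|\Phi^{\Sm}\gamma|$. The relation $\approx$ on $\N$ is
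  logically equivalent to $\Id$. So in \IRT{} every function $\N\to\N$ is a
  section, and every $P:\N\to\U_0$ gives a family of propositions
  $n\mapsto\tree(P\,n,\lambda\_.\,\bar 0)$. Thus each assignment in \IRT{}
  yields some $\gamma:|\Gamma|$. By induction on $\Psi$, the carrier
  $|\Psi^{\Sm}\gamma|$ is logically equivalent to the reading of $\Psi$ in
  \IRT{} at the assignment underlying $\gamma$. Indeed, truncation does not
  change carriers, and by Remark~\ref{rem:prop} the congruence proofs
  needed for $\to$ and $\forall$ always exist. Therefore \IRT{} proves
  $\Phi$.

  The formulas in (1)--(4) are simple, with $\bot$ serving for (1).
\end{proof}

\begin{remk}
  The interpretation of the inductive-recursive types in $\U_l$ uses
  induction-recursion in \IRT{} only to form $\Raw$, and only in $\U_l$. So
  Theorem~\ref{thm:main} also holds if, in both theories, only the first
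  $n\geq 1$ universes are closed under these definitions. It holds as
  well for any extension of \UIR{} that is valid in $\Cm$, such as the
  extension by the suspensions constructed by \citet{SU21}.
\end{remk}

\section{Conclusion}

We have shown that whoever accepts intensional type theory with
induction-recursion takes no further risk of inconsistency by adding
univalence and the path constructors of Section~\ref{sec:uir}. The model
that shows this is built from closed terms of the intensional theory.
Its one use of induction-recursion is the displayed setoid $\Raw$ of
Theorem~\ref{thm:mahlo}. That construction separates the question of
size from the rest of the semantics: one can first build an algebra in a
large universe, where naturality is easy to state, and then show that it
is small.

Three limitations should be noted. The path constructor of \UIR{} joins
two recursive arguments, and we have not treated endpoints that are
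arbitrary constructor terms. We have used the signatures of Dybjer and
Setzer rather than the more liberal definitions that Agda accepts.
Finally, Theorem~\ref{thm:main} says nothing about formulas with
existential hypotheses, since a function in \IRT{} need not respect the
equality that the model puts on their proofs. We do not know whether
conservativity extends to all sentences of first-order arithmetic.

\end{document}
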